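\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,textwidth=158mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sec}{\operatorname{sec}}
\newcommand{\ang}[1]{\langle #1\rangle}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=3pt,topsep=4pt}

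\title[Equidistant submanifolds in positive curvature]{Equidistant submanifolds in positive curvature and six-manifolds with rank-one nonabelian symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider closed simply connected manifolds of positive sectional curvature that are filled by the shortest segments between two submanifolds. If both submanifolds are totally geodesic, the manifold is homeomorphic to a sphere, is homotopy equivalent to a complex projective space, or has the integral cohomology ring of $\HP^m$ or $\OP^2$. This holds in every dimension, with no assumption on symmetry, pinching or diameter. It follows from a transversality theorem for the two footpoint maps, which also applies to certain submanifolds that are not totally geodesic. We apply it to the six-dimensional candidates of Gao and Liu. Their two-orbit $\SU(2)$ actions on $S^2\times S^4$, and their $\SO(3)$ actions on the infinite family $M_k$, preserve no positively curved metric for which the two singular strata are equidistant. This hypothesis concerns only the metric of the orbit space. We do not remove it, and the unrestricted classification remains open.
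\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Many metrics of nonnegative or positive sectional curvature are built on a union of two disk bundles, in such a way that the distance tubes about one zero section are also the distance tubes about the other. Cheeger's metrics on connected sums \cite{Cheeger} and the Grove--Ziller metrics \cite{GZ} are of this kind. So are the positively curved metrics that Ge--Qian--Tuschmann recently found on the seven-manifolds $P_k$ and $Q_k$ \cite{GQT}. A decomposition of the same type, into neighborhoods of two dual convex sets, underlies the diameter rigidity theorem of Gromoll--Grove \cite{GG}. It is natural to ask which manifolds can carry such a metric with strictly positive curvature.

The question is especially relevant in dimension six. Continuing work of Liu, Gao and Liu \cite{GL} analyzed the positively curved six-manifolds with an isometric action of $\SO(3)$ or $\SU(2)$. Several infinite families of actions survive their obstructions, and they reconstruct these as unions of two disk bundles. For $\SU(2)$, the only undecided cases are weighted actions on $S^2\times S^4$ with two singular orbits. For $\SO(3)$, the undecided cases include two families $E_n$ and $M_k$, each containing infinitely many diffeomorphism types.

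These candidates cannot be dismissed on the ground that they are products or bundles. Brendle--Hung have constructed positive curvature on $S^2\times S^2$ \cite{BH}, and Jiang has constructed it on $S^2\times S^3$ with an isometric action of $\SU(2)$ \cite{Jiang}. Neither preprint is used in the proofs below.

Our aim was to decide the candidates of \cite{GL}, and we fall short of that. We prove a classification theorem for equidistant totally geodesic submanifolds in all dimensions, and we exclude several of the infinite families of actions under the equidistance hypothesis.

\subsection{Standing hypotheses and notation}
Throughout,
\begin{equation}\label{eq:H}
 (M^n,g)\text{ is a closed, simply connected Riemannian manifold with }\Sec_g>0.
\end{equation}
Let $N_-$ and $N_+$ be disjoint closed connected submanifolds of codimension at least two. Points are allowed. We call $N_-$ and $N_+$ \emph{equidistant} if there is a constant $L>0$ with
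\begin{equation}\label{eq:equi}
 d(x,N_-)+d(x,N_+)=L\qquad\text{for all }x\in M.
\end{equation}
Equivalently, every point of $M$ lies on a shortest segment from $N_-$ to $N_+$. We write $\Sigma$ for the unit normal bundle of $N_-$. By Lemma~\ref{lem:structure} it parametrizes these segments, and their endpoints define the \emph{footpoint maps}
\[
 \pi_\pm:\Sigma\longrightarrow N_\pm .
\]
The second fundamental form of $N_\pm$ is $\II_\pm(u,v)=(\nabla_uv)^\perp$. A smooth submersion $q:N_\pm\to Y$ onto a closed connected manifold is called \emph{asymptotic} if
\begin{equation}\label{eq:asymptotic}
 \II_\pm(v,v)=0\qquad\text{for every }v\in TN_\pm\text{ orthogonal to }\ker dq .
\end{equation}
No metric on $Y$ is involved. The identity map is asymptotic exactly when $N_\pm$ is totally geodesic.

In dimension six we keep the notation of \cite{GL}. Thus $G$ is $\SO(3)$ or $\SU(2)$, $T\subset G$ is a maximal torus, $\C_j$ is the real plane of weight $j$, and
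\[
 N^G_{p,q}=G\times_TS(\R\oplus\C_p\oplus\C_q),\qquad p,q\ge1,\quad \gcd(p,q)=1 .
\]
For $G=\SU(2)$ both weights are odd. The $\SO(3)$-manifolds $E_n$ and $M_k$ are recalled in Section~\ref{sec:tools}.

\subsection{The classification results}
The first theorem involves no group action.

\begin{theorem}[Totally geodesic pairs]\label{thm:main}
Assume \eqref{eq:H}, and suppose that $M$ contains two equidistant totally geodesic submanifolds. Then one of the following holds:
\begin{enumerate}
\item $M$ is homeomorphic to $S^n$;
\item $M$ is homotopy equivalent to $\CP^{n/2}$;
\item $M$ has the integral cohomology ring of $\HP^{n/4}$ or of $\OP^2$.
\end{enumerate}
\end{theorem}

Each model occurs, with complementary great subspheres or complementary projective subspaces as $N_\pm$. Total geodesy cannot be omitted. The two singular orbits of $P_k$ are equidistant for the metrics of \cite{GQT}, and $P_k$ is two-connected with $\pi_3(P_k)=\Z/k$.

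\begin{theorem}[Two singular orbits]\label{thm:two}
Let $G=\SU(2)$, or let $G=\SO(3)$ and $2\notin\{p,q\}$. Then $N^G_{p,q}\cong S^2\times S^4$ has no invariant metric of positive sectional curvature for which its two singular orbits are equidistant.
\end{theorem}

\begin{theorem}[$\SO(3)$ and a ball quotient]\label{thm:ball}
Let $F$ denote the inverse image of the boundary of the orbit space.
\begin{enumerate}
\item For no odd $k$ does $M_k$ have an invariant metric of positive sectional curvature for which $F$ and the interior singular orbit are equidistant.
\item The manifold $E_n$ has an invariant metric of positive sectional curvature for which $F$ and some totally geodesic principal orbit are equidistant only if $|n|=1$. In that case $E_n\cong\CP^3$.
\end{enumerate}
\end{theorem}

All three theorems come from one geometric statement.

\begin{theorem}[Transversality]\label{thm:trans}
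Assume \eqref{eq:H}. Let $N_\pm$ be equidistant, and let $q_\pm:N_\pm\to Y_\pm$ be asymptotic submersions. Then
\[
 \Pi=(q_-\circ\pi_-,\ q_+\circ\pi_+):\Sigma\longrightarrow Y_-\times Y_+
\]
is a submersion, and hence a fiber bundle.
\end{theorem}

For totally geodesic $N_\pm$, this implies that \emph{every} point of $N_-$ is at distance exactly $L$ from \emph{every} point of $N_+$.

\subsection{Relation to earlier results}
Frankel's theorem \cite{Frankel} gives $\dim N_-+\dim N_+\le n-1$ for disjoint totally geodesic submanifolds. This is the dimension inequality implied by Theorem~\ref{thm:trans}. It says nothing about two surfaces in a six-manifold.

The analytic input is not new. The convexity in Lemma~\ref{lem:convex} is a form of the concavity principle of Verdiani--Ziller \cite{VZ}, who used it to obstruct cohomogeneity-one metrics. The same fields appear as dual holonomy fields in the work of Speran\c ca \cite{Speranca}. A closely related principle is Wilking's decomposition of a self-adjoint family of Jacobi fields into fields that vanish somewhere and parallel fields \cite{Wilking}. We apply the convexity without a group action, at a critical point of $\Pi$, and draw the topological consequences. Recognizing a projective space from fibrations of the normal spheres follows Gromoll--Grove \cite{GG}. They obtain such fibrations from the assumptions $\Sec\ge1$ and $\operatorname{diam}=\pi/2$, which are not made here.

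Section~7 of \cite{GL} excludes, for two diagonal actions on $S^2\times S^4$, the conformal classes of Cheeger-deformed products, the product fibrations with totally geodesic fibers, and certain larger symmetry groups. Theorems~\ref{thm:two} and~\ref{thm:ball}(i) are of a different kind. They cover infinitely many actions and diffeomorphism types, and they leave the orbit metrics and the horizontal distribution arbitrary; see Corollary~\ref{cor:quotient}. The smooth classification of the actions is due to \cite{GL} and is used as an input.

\section{Common geometric and topological tools}\label{sec:tools}

\subsection{Results used from the literature}
We need two facts from algebraic topology. The first is Browder's theorem \cite{Browder}. If a sphere is the total space of a fiber bundle whose base and fiber are closed connected manifolds of positive dimension, then the fiber is homotopy equivalent to $S^1$, $S^3$ or $S^7$. The second is that a space with integral cohomology ring $\Z[x]/(x^{m+1})$, where $\deg x=8$, has $m\le2$ \cite[Section 4.L]{Hatcher}.

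From \cite[Sections 3--5]{GL} we use the following descriptions.
\begin{enumerate}
\item $N^G_{p,q}$ is diffeomorphic to $S^2\times S^4$. It has two singular orbits $G/T$, each with slice $\C_p\oplus\C_q$. The tangent plane of $G/T$ has weight two for $\SU(2)$ and weight one for $\SO(3)$.
\item The $\SO(3)$-manifolds $E_n$, $n\in\Z$, and $M_k$, $k$ odd, are simply connected, have a three-ball as orbit space, and have trivial principal isotropy. The inverse image of the boundary is a submanifold
\[
 F=S^2_o\times S^2_b
\]
of codimension two. The group rotates $S^2_o$ and acts trivially on $S^2_b$. The isotropy circles act on the normal planes of $F$ with weight one.
\item On $E_n$ the action is free outside $F$, and the normal bundle of $F$ has Euler number $2n$ on $S^2_b$. Moreover $E_{\pm1}\cong\CP^3$. On $M_k$ there is one further singular orbit, with slice $\C_1\oplus\C_1$.
\end{enumerate}

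\subsection{The space of connecting segments}
Let $N_\pm$ be equidistant. For $\sigma\in\Sigma$ put $\gamma_\sigma(t)=\exp(t\sigma)$.

\begin{lemma}\label{lem:structure}
Each $\gamma_\sigma|_{[0,L]}$ is a shortest segment from $N_-$ to $N_+$. The map $\sigma\mapsto-\gamma_\sigma'(L)$ is a diffeomorphism from $\Sigma$ onto the unit normal bundle of $N_+$. The map $(\sigma,t)\mapsto\gamma_\sigma(t)$ is a diffeomorphism from $\Sigma\times(0,L)$ onto $M\setminus(N_-\cup N_+)$.
\end{lemma}
\begin{proof}
Taking $x\in N_-$ in \eqref{eq:equi} gives $d(N_-,N_+)=L$. For small $t>0$, the point $\gamma_\sigma(t)$ has distance $t$ from $N_-$, hence distance $L-t$ from $N_+$. Follow $\gamma_\sigma|_{[0,t]}$ by a shortest segment to $N_+$. The resulting curve has length $L$, so it is an unbroken geodesic perpendicular to $N_+$. This proves the first assertion. Exchanging $N_-$ and $N_+$ gives a smooth inverse of $\sigma\mapsto-\gamma'_\sigma(L)$.

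The last map is onto by \eqref{eq:equi}. For $t<L$, the geodesic $\gamma_\sigma$ realizes the distance from $N_-$ beyond time $t$. Therefore $\gamma_\sigma(t)$ is not a focal point along $\gamma_\sigma$, and no other shortest segment from $N_-$ ends there.
\end{proof}

Thus $\pi_-(\sigma)=\gamma_\sigma(0)$ and $\pi_+(\sigma)=\gamma_\sigma(L)$ are sphere bundles with connected fibers. The manifold $M$ is homeomorphic to their double mapping cylinder.

\subsection{Convexity of the length of a covector}
Fix $\sigma\in\Sigma$ and write $\gamma=\gamma_\sigma$. A vector $u\in T_\sigma\Sigma$ determines a variation through connecting segments, and hence a Jacobi field $J_u\perp\gamma'$. For $0<t<L$, Lemma~\ref{lem:structure} shows that $u\mapsto J_u(t)$ is an isomorphism onto $\gamma'(t)^\perp$. A covector $\lambda\in T^*_\sigma\Sigma$ therefore determines a field $E\perp\gamma'$ on $(0,L)$ by
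\begin{equation}\label{eq:dual}
 \ang{E(t),J_u(t)}=\lambda(u)\qquad\text{for all }u\in T_\sigma\Sigma .
\end{equation}
Let $S(t)$ be the Hessian of $d(\cdot,N_-)$, regarded as a symmetric operator on $\gamma'(t)^\perp$, and let $R(t)=R(\cdot,\gamma')\gamma'$. Then
\[
 J_u'=SJ_u,\qquad S'+S^2+R=0 .
\]

\begin{lemma}\label{lem:convex}
The function $h=|E|^2$ satisfies
\begin{equation}\label{eq:convex}
 h''=2\ang{RE,E}+6|SE|^2\qquad\text{on }(0,L).
\end{equation}
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:dual} gives $E'=-SE$. Hence $h'=-2\ang{SE,E}$, and
\[
 h''=-2\ang{S'E,E}+4|SE|^2 .
\]
Substitute $S'=-S^2-R$.
\end{proof}

For a general covector, $h$ is unbounded at the endpoints. It stays finite at an endpoint when $\lambda$ is pulled back by the corresponding footpoint map.

\begin{lemma}\label{lem:endpoint}
Suppose $\lambda=\ang{v_-,d\pi_-(\cdot)}$ with $v_-\in T_{\gamma(0)}N_-$. Then $h$ extends smoothly to $t=0$, and
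\[
 h'(0)=2\ang{\II_-(v_-,v_-),\gamma'(0)} .
\]
Suppose $\lambda=\ang{v_+,d\pi_+(\cdot)}$ with $v_+\in T_{\gamma(L)}N_+$. Then $h$ extends smoothly to $t=L$, and
\[
 h'(L)=2\ang{\II_+(v_+,v_+),\gamma'(L)} .
\]
\end{lemma}
\begin{proof}
Choose a smooth function $\varphi$ on $N_-$ with gradient $v_-$ at $\gamma(0)$. Let $r$ be the nearest-point projection of a tubular neighborhood onto $N_-$, and put $f=\varphi\circ r$. For small $t$ and all $\tau\in\Sigma$,
\[
 f(\gamma_\tau(t))=\varphi(\pi_-(\tau)).
\]
Differentiation in $t$ and in $\tau$ gives $df(\gamma')=0$ and $df(J_u)=\lambda(u)$. Thus $E=\nabla f$ along $\gamma$ for small $t>0$, which proves the smooth extension.

Along $N_-$, the field $\nabla f$ is tangent to $N_-$, and it equals $v_-$ at $\gamma(0)$. By the symmetry of the Hessian,
\[
 h'(0)=2\Hess f(\gamma'(0),v_-)=2\ang{\nabla_{v_-}\nabla f,\gamma'(0)}
 =2\ang{\II_-(v_-,v_-),\gamma'(0)} .
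\]
The same calculation, with the projection onto $N_+$, applies at $t=L$.
\end{proof}

\begin{proposition}\label{prop:identity}
Suppose a nonzero covector $\lambda\in T^*_\sigma\Sigma$ satisfies
\[
 \lambda=\ang{v_-,d\pi_-(\cdot)}=\ang{v_+,d\pi_+(\cdot)} .
\]
Then
\begin{equation}\label{eq:identity}
 \ang{\II_+(v_+,v_+),\gamma'(L)}-\ang{\II_-(v_-,v_-),\gamma'(0)}
 =\int_0^L\bigl(\ang{RE,E}+3|SE|^2\bigr)\,dt .
\end{equation}
Under \eqref{eq:H}, both sides are positive.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:endpoint}, $h$ is smooth on $[0,L]$. Integrating \eqref{eq:convex} gives \eqref{eq:identity}. Since $\lambda\ne0$, the field $E$ has no zero in $(0,L)$, so the integrand is positive there.
\end{proof}

\subsection{Transversality of the footpoint maps}
\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Suppose that $d\Pi$ is not onto at $\sigma$. Then there are covectors $\eta_\pm$ on $Y_\pm$, not both zero, such that
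\[
 \lambda:=(q_-\circ\pi_-)^*\eta_-=(q_+\circ\pi_+)^*\eta_+\in T^*_\sigma\Sigma .
\]
Both maps $q_\pm\circ\pi_\pm$ are submersions, so $\lambda\ne0$.

Let $v_\pm\in TN_\pm$ be the vector dual to $q_\pm^*\eta_\pm$. It is orthogonal to $\ker dq_\pm$, so $\II_\pm(v_\pm,v_\pm)=0$ by \eqref{eq:asymptotic}. The left side of \eqref{eq:identity} therefore vanishes, contrary to Proposition~\ref{prop:identity}. Thus $\Pi$ is a submersion. Its domain is compact and its target is connected, so it is a surjective fiber bundle by Ehresmann's theorem.
\end{proof}

The proof uses positivity only on planes containing the velocity of a connecting segment. All results of this paper hold under that weaker assumption.

\section{Totally geodesic pairs}\label{sec:tg}

In this section $N_\pm$ are equidistant and totally geodesic. Theorem~\ref{thm:trans}, applied to the identity maps, gives a fiber bundle
\[
 Q\longrightarrow\Sigma\xrightarrow{\ \Pi\ }N_-\times N_+ .
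\]
Put $d=\dim Q+1$, so that $n=\dim N_-+\dim N_++d$. The inverse images of $N_-\times\{y\}$ and $\{x\}\times N_+$ are unit normal spheres of $N_+$ and $N_-$, respectively. Restricting $\Pi$ gives two further bundles
\begin{equation}\label{eq:hopf}
 Q\longrightarrow S^{\dim N_\pm+d-1}\longrightarrow N_\pm .
\end{equation}

\subsection{Connectedness of the fiber}
\begin{lemma}\label{lem:connected}
The fiber $Q$ is connected.
\end{lemma}
\begin{proof}
Write $\Gamma_\pm=\pi_1(N_\pm)$, and let $\Gamma\subset\Gamma_-\times\Gamma_+$ be the image of $\pi_1(\Sigma)$. Since $\Sigma$ is connected, the index $m$ of $\Gamma$ is the number of components of $Q$.

The fibers of $\pi_\pm$ are connected, so $\Gamma$ projects onto both factors. By Goursat's lemma there are a group $\Delta$ and epimorphisms $\rho_\pm:\Gamma_\pm\to\Delta$ such that
\[
 \Gamma=\{(a,b):\rho_-(a)=\rho_+(b)\} .
\]
In particular $|\Delta|=m$. The two maps $\rho_\pm$ agree on $\pi_1(\Sigma)$, so van Kampen's theorem gives an epimorphism $\pi_1(M)\to\Delta$. Hence $m=1$.
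\end{proof}

\subsection{The cohomology ring}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If both $N_\pm$ are points, then $M$ is the suspension of $S^{n-1}$. If $d=1$, Lemma~\ref{lem:connected} shows that $\Pi$ is a diffeomorphism, and \eqref{eq:hopf} shows that $N_\pm$ are spheres. The double mapping cylinder is then the join of two spheres. In both cases (i) holds.

We may now assume that $d\ge2$, that $\dim N_->0$, and that $\dim N_-\ge\dim N_+$. By Browder's theorem, $Q$ is homotopy equivalent to $S^{d-1}$ with $d\in\{2,4,8\}$. The homotopy sequences of \eqref{eq:hopf} show that $N_\pm$ are simply connected. Their Gysin sequences give
\[
 H^*(N_-;\Z)=\Z[e_-]/(e_-^{a+1}),\qquad H^*(N_+;\Z)=\Z[e_+]/(e_+^{b+1}),
\]
where $e_\pm$ are the Euler classes, of degree $d$. Here $a\ge1$, $a\ge b\ge0$, and $n=d(a+b+1)$.

The submanifold $N_+$ has codimension $d(a+1)$. Excision and the Thom isomorphism give
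\[
 H^j(M,N_-;\Z)\cong H^{j-d(a+1)}(N_+;\Z).
\]
All nonzero groups of $N_-$ and of $(M,N_-)$ lie in even degrees. The exact sequence of the pair therefore shows that $H^j(M;\Z)\cong\Z$ for $j=0,d,2d,\ldots,n$, and that the other groups vanish. Let $x\in H^d(M;\Z)$ restrict to $e_-$.

To find the products, fix $y\in N_+$ and let $C\subset M$ be the union of the connecting segments that end at $y$. This is the mapping cone of the bundle $S^{d(a+1)-1}\to N_-$ in \eqref{eq:hopf}. In other words, $C$ is the Thom space of that spherical fibration. Its Thom class $U\in H^d(C;\Z)$ restricts to $e_-$. Since $C$ is obtained from $N_-$ by attaching one cell of dimension $d(a+1)>d$, restriction is injective in degree $d$. Hence $x|_C=U$.

The Thom isomorphism sends the generator $e_-^a$ to $U^{a+1}$, so $U^{a+1}$ generates $H^{d(a+1)}(C;\Z)\cong\Z$. Consequently $x^{a+1}$ is a generator in $H^*(M;\Z)$. Its factor $x^b$ is then a generator as well. By Poincar\'e duality, $x^{a+b+1}$ generates $H^n(M;\Z)$. Every lower power of $x$ divides this class and is therefore a generator. We conclude that
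\[
 H^*(M;\Z)=\Z[x]/(x^{a+b+2}).
\]

If $d=4$, this is the ring of $\HP^{n/4}$. If $d=8$, then $a+b+1=2$ by the restriction recalled in Section~\ref{sec:tools}, and we obtain the ring of $\OP^2$. If $d=2$, the class $x$ defines a map $M\to\CP^\infty$. By cellular approximation it may be taken into $\CP^{n/2}$. It induces an isomorphism in integral cohomology between simply connected finite complexes, so it is a homotopy equivalence.
\end{proof}

\section{Actions with two singular orbits}\label{sec:two}

\subsection{A weight criterion}
\begin{lemma}\label{lem:weights}
Let a circle act isometrically on $M$, preserve a submanifold $N$, and fix $x\in N$. Let $\mathcal V\subset T_xN$ be an invariant plane of weight $w\ne0$. If the normal space of $N$ at $x$ contains neither weight $0$ nor weight $2w$, then $\II(v,v)=0$ for all $v\in\mathcal V$.
\end{lemma}
\begin{proof}
The second fundamental form restricts to an equivariant linear map from $\operatorname{Sym}^2\mathcal V\cong\R\oplus\C_{2w}$ to the normal space. It vanishes by Schur's lemma.
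\end{proof}

\subsection{The weighted actions on \texorpdfstring{$S^2\times S^4$}{S2 x S4}}
\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $\SU(2)$, a singular orbit has tangent weight two and odd normal weights. For $\SO(3)$, it has tangent weight one and nonzero normal weights different from two. In both cases Lemma~\ref{lem:weights} shows that the singular orbits are totally geodesic for every invariant metric. For $\SU(2)$ this is already observed in \cite{GL}, where it is attributed to Liu.

If the two orbits were equidistant for a positively curved metric, Theorem~\ref{thm:main} would give $S^2\times S^4$ the cohomology ring of $S^6$ or $\CP^3$. This is false, since its degree-two generator is nonzero and has square zero.
\end{proof}

\section{\texorpdfstring{$\SO(3)$ actions with orbit space $B^3$}{SO(3) actions with orbit space B3}}\label{sec:ball}

Let $M$ be $E_n$ or $M_k$, with an invariant metric of positive sectional curvature. The submanifold $F$ need not be totally geodesic, so Theorem~\ref{thm:main} does not apply. We use the general form of Theorem~\ref{thm:trans} instead.

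\subsection{The asymptotic submersion of the boundary stratum}
\begin{lemma}\label{lem:boundary}
For every invariant metric, the projection $q:F=S^2_o\times S^2_b\to S^2_o$ is asymptotic.
\end{lemma}
\begin{proof}
At a point of $F$, the isotropy circle acts trivially on $\ker dq=TS^2_b$. It acts with weight one on the orbit plane $\mathcal V$. These representations are inequivalent, so $\mathcal V$ is the orthogonal complement of $\ker dq$ in $TF$. The normal plane of $F$ has weight one, and Lemma~\ref{lem:weights} gives $\II(v,v)=0$ for $v\in\mathcal V$.
\end{proof}

This vanishing of $\II$ on the orbit planes is noted for $E_0$ in \cite[Section 7]{GL}.

\subsection{Uniform boundary with one singular interior orbit}
\begin{lemma}\label{lem:nohopf}
Let a circle act smoothly and freely on $S^3$, and let it act on $S^2$ by the standard effective rotation. There is no equivariant submersion $S^3\to S^2$.
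\end{lemma}
\begin{proof}
Such a map would be an orientable bundle with connected circle fiber. The inverse images of the two closed invariant hemispheres are solid tori, and they meet in the inverse image of the equator. An orbit in this torus maps bijectively onto the equator. Hence the orbit class $o$ and the fiber class $c$ form a basis of its first homology.

The fiber over each pole is invariant. Since the action is free, it is a single orbit, traversed once. Moving an orbit from the equator to a pole shows that $o=\eps_\pm c$ in the corresponding solid torus, with $\eps_\pm\in\{1,-1\}$. The Mayer--Vietoris sequence gives
\[
 H_1(S^3;\Z)\cong\Z/(\eps_+-\eps_-)\Z .
\]
The right side is $\Z$ or $\Z/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}\textup{(i)}]
Suppose that $N_-=F$ and the interior singular orbit $N_+$ are equidistant. The orbit $N_+$ has tangent weight one and normal weights $(1,1)$, so it is totally geodesic by Lemma~\ref{lem:weights}. By Lemma~\ref{lem:boundary} and Theorem~\ref{thm:trans}, the equivariant map
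\[
 \Pi=(q\circ\pi_-,\pi_+):\Sigma\longrightarrow S^2_o\times N_+
\]
is a submersion.

Choose $y\in N_+$ with isotropy group $T$. The inverse image of $S^2_o\times\{y\}$ is the unit sphere in the slice $\C_1\oplus\C_1$, on which $T$ acts freely. Thus $\Pi$ restricts to a $T$-equivariant submersion $S^3\to S^2_o$. This contradicts Lemma~\ref{lem:nohopf}.
\end{proof}

\subsection{Uniform boundary with principal interior}
\begin{proof}[Proof of Theorem~\ref{thm:ball}\textup{(ii)}]
Let $N_-=F$, and let $N_+\cong\SO(3)$ be the totally geodesic principal orbit. As above,
\[
 \Pi=(q\circ\pi_-,\pi_+):\Sigma\longrightarrow S^2_o\times N_+
\]
is a submersion. Both manifolds have dimension five, so $\Pi$ is a covering. The inverse image of $S^2_o\times\{y\}$ is a normal two-sphere. It is connected and covers a simply connected space, so $\Pi$ has one sheet.

The inverse image of $\{x\}\times N_+$ is therefore diffeomorphic to $\SO(3)$. It is also the unit normal bundle of $F$ over $\{x\}\times S^2_b$, whose first homology is $\Z/2n\Z$. Hence $|n|=1$.
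\end{proof}

The remaining case occurs. Let $\SO(3)$ act on $\CP^3=\mathbb P(\C^2\otimes\C^2)$ through the first tensor factor. For the Fubini--Study metric, $F$ is the quadric of decomposable tensors. It is equidistant from the totally geodesic orbit $\RP^3$ formed by the classes of unitary matrices.

\section{Consequences and the remaining classification problem}\label{sec:remaining}

\subsection{Orbit spaces that do not lift}
The distance from a point to a closed invariant subset of $M$ equals the corresponding distance in $M/G$. For invariant submanifolds, condition \eqref{eq:equi} therefore depends only on the orbit space.

\begin{corollary}\label{cor:quotient}
Consider one of the actions in Theorem~\ref{thm:two} or Theorem~\ref{thm:ball}\textup{(i)}. Let $g_0$ be an invariant metric for which the two singular strata are equidistant. Then no invariant metric that induces the same distance on the orbit space as $g_0$ has positive sectional curvature.
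\end{corollary}

For example, the standard nonnegatively curved metric on $N^{\SU(2)}_{p,q}$ has orbit space $S^4/T$, the quotient of a round sphere. This Alexandrov space has positive curvature, and its two poles satisfy \eqref{eq:equi}. By the corollary, no choice of orbit metrics and horizontal distribution lifts it to a positively curved metric. No smallness is assumed, so this covers deformations of every order that keep the orbit space fixed.

\subsection{The unresolved metric questions}
A smooth double disk bundle need not satisfy \eqref{eq:equi} for a given metric. Without that condition the shortest segments between the two strata may form only finitely many $G$-orbits. The map $\Pi$ is then unavailable, and the argument gives no obstruction.

Thus we do not decide whether $S^2\times S^4$ has an $\SU(2)$-invariant metric of positive sectional curvature, nor whether infinitely many of the manifolds $E_n$ or $M_k$ have $\SO(3)$-invariant ones. The $\SO(3)$ actions with spherical quotient are treated only when there are two singular orbits, no branching vertex, and no slice weight equal to two. What is proved is that a new example among the actions of Theorem~\ref{thm:two} or Theorem~\ref{thm:ball}(i) must contain points that lie on no shortest segment between its singular strata.

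\end{document}
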